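# A soliton heat engine at the limit of power and efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a heat engine in which one sine-Gordon fluxon converts thermal noise into net work. Its performance is derived from the full nonlinear stochastic field equation, in the limit of weak coupling and low temperature. For every even $M$ and every efficiency $\eta$ below the Carnot value, a stable fluxon with $M$ bound states coupled to the baths delivers a power arbitrarily close to $(M\gamma/4)\,\eta\,[T_h-T_c/(1-\eta)]$, where $\gamma$ is the relaxation rate. No classical Langevin medium with the same total coupling can do better. We also prove that every Markovian two-level engine, however it is driven, is bounded by the same expression with $M$ replaced by $0.44$. For $d$ levels the replacement grows only as $\ln^2d$. At equal efficiency and relaxation rate, the fluxon therefore surpasses all such two-level engines in power by a factor of at least $2.27M$, and its advantage over any fixed number of levels is unbounded.

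---

A heat engine is judged by its efficiency and by the power it delivers at that efficiency. The compromise between the two is known exactly for endoreversible cycles [1,2] and is constrained by general inequalities for Markovian engines [3,4]. Microscopic engines have mostly been designed around a few levels or one or two oscillators [5–8], and a weakly damped Brownian particle can realize the endoreversible optimum [9,10]. Nonlinear fields offer a different kind of working medium. A soliton moves like a particle, yet an inhomogeneous force can give it internal modes [11], even arbitrarily many [12]. A matter-wave soliton has also been used in an Otto cycle powered by particle exchange [13].

Ahumada and Marín [14] recently proposed a fluxon in a long Josephson junction as a working substance and argued that its internal spectrum lets it outperform few-level engines. Their simulations gave an efficiency of $0.9998$ for the field, against $0.24$ for a two-level model with $T_h=9T_c$. Their field equation, however, contains a damping $\gamma_0$ and no thermal noise. Over a closed cycle its work output is $-\gamma_0\oint dt\int dx\,(\partial_t\theta)^2\le0$. The value $0.9998$, which exceeds the Carnot limit $8/9$, thus measures how little of the injected energy is dissipated. It leaves open whether a fluxon can turn heat into work, and whether it can beat an optimized few-level engine.

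In this work, we answer both questions affirmatively and determine the best possible performance. We design stable fluxons with as many bound states as desired, attach half of the chosen states to each bath, and convert the resulting heat flow into work with an oscillating current. We then compare three kinds of working medium: the nonlinear field, an arbitrary classical Langevin system, and an arbitrary few-level system. The fluxon reaches the classical optimum at every efficiency, while few-level engines stay below it by an explicit factor. Proofs are given in Appendices A–D.

We consider an infinitely long junction with phase difference $\theta(x,t)$, in the usual sine-Gordon units and with $k_B=1$:

$$
\partial_{tt}\theta-\partial_{xx}\theta+\gamma_0\partial_t\theta+\sin\theta=j(x,t)+\sum_{a\in\mathcal P}\phi_a(x)\left[-\gamma p_a+\sqrt{2\gamma T_a}\,\xi_a(t)\right].\tag{1}
$$

Here $p_a=\langle\phi_a,\partial_t\theta\rangle$, the brackets denote the $L^2$ product, and the $\xi_a$ are independent unit white noises. Without the sum, this is the equation of Ref. [14]. Each term of the sum is a *port*: a resistor at temperature $T_a\in\{T_h,T_c\}$ that senses the voltage with weight $\phi_a$ and returns its current and Johnson noise with the same weight. The ports stay attached, and the bias $j$ is the only time-dependent control.

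A static current $j_s=-\theta_s''+\sin\theta_s$ holds the profile $\theta_s$. We call $\theta_s$ a *stable fluxon* if it is smooth, increases strictly from $0$ to $2\pi$, satisfies $\theta_s',\theta_s''=O(e^{-|x|})$, and the operator

$$
\hat H=-\partial_{xx}+\cos\theta_s\tag{2}
$$

is bounded below by a positive number. Since $\cos\theta_s-1$ decays exponentially, $\hat H$ has essential spectrum $[1,\infty)$ and finitely many eigenvalues $\omega_a^2$, all simple and below $1$ [15]. Its real normalized eigenfunctions $\phi_a$ behave as nonzero multiples of $e^{-\kappa_ax}$ when $x\to+\infty$, with $\kappa_a=(1-\omega_a^2)^{1/2}$. We use $M$ of these eigenfunctions as port profiles.

The profiles $4\arctan e^{Bx}$ of Ref. [14] cannot serve our purpose. With $\ell(\ell+1)=2/B^2$, they have a second bound state only for $\ell>1$, where the lowest eigenvalue $(1-\ell)/(1+\ell)$ is negative. We instead give the fluxon a narrow core and wide shoulders:

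$$
\theta_s(x)=\pi+\arctan(\sinh Bx)+\arctan\frac{\sinh x}{\cosh w},\qquad B\ge1.\tag{3}
$$

For $B=1$ and $w=0$ this is the free fluxon. Given any finite set of numbers in $(0,1)$, one can choose $w$ and $B$ so that the fluxon is stable and has a bound frequency as close as desired to each of them (Appendix A).

To run the engine, select $n$ disjoint pairs $(h_k,c_k)$ of bound states with $r_k=\omega_{c_k}/\omega_{h_k}<1$, so that $M=2n$. The states $h_k$ have hot ports and the states $c_k$ have cold ports. Over a run of duration $t_f=\tau/\gamma$ we apply

$$
\begin{aligned}
\Theta&=\theta_s+\gamma\chi(t)\sum_{k=1}^nf_k(x)\cos\Omega_kt,\qquad \Omega_k=\omega_{h_k}-\omega_{c_k},\\
j&=\partial_{tt}\Theta-\partial_{xx}\Theta+\gamma_0\partial_t\Theta+\sin\Theta .
\end{aligned}\tag{4}
$$

The smooth envelope $\chi$ vanishes near both ends of the run and equals $1$ on $[1,t_f-1]$, with ramps of fixed shape. The current therefore makes a closed loop that starts and ends at $j_s$. Computing the drive from a prescribed motion in this way is the method of inverse engineering [16].

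We say that two bound states $a,b$, possibly equal, *resonate* with $\Omega_k$ if $|\omega_a\pm\omega_b|=\Omega_k$ for one of the signs. The pump shapes $f_k$ are chosen so that

$$
\begin{aligned}
\langle f_k,\phi_a\rangle&=0\quad\text{for }a\in\mathcal P,\\
-\langle f_k,\phi_a\phi_b\sin\theta_s\rangle&=
\begin{cases}4g\sqrt{\omega_a\omega_b}&\text{if }\{a,b\}=\{h_k,c_k\},\\0&\text{for any other pair resonant with }\Omega_k,\end{cases}
\end{aligned}\tag{5}
$$

where $g>0$ sets the pump strength. The first condition hides the imposed deformation from the resistors. Without it, the friction on that deformation would exceed the thermal work. The second condition removes all unwanted resonances. Smooth, compactly supported solutions of Eq. (5) exist for every stable fluxon and every choice of pairs, with no genericity assumption (Appendix B).

First, we evaluate the engine in the full nonlinear field. With $\mathbb E$ the noise average, the work delivered to the current source and the heat drawn from bath $i$ are defined as usual [17]:

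$$
W=\mathbb E\int_0^{t_f}\langle\partial_tj,\theta\rangle\,dt,\qquad
Q_i=\gamma\sum_{a\in\text{bath }i}\int_0^{t_f}\left(T_i-\mathbb Ep_a^2\right)dt.\tag{6}
$$

**Theorem 1.** *Fix a stable fluxon, the $n$ pairs, $g$, the pump shapes, $\tau$ and the ratio $T_c/T_h$. Start Eq. (1) from $\theta_s$ at rest. Let $\gamma\to0$ with $T_h\le\gamma^3$ and $\gamma_0\gamma/T_h\to0$. Then*

$$
\begin{aligned}
W&=N\sum_k(1-r_k)\left(T_h-T_c/r_k\right)+o(T_h),\\
Q_h&=N\sum_k\left(T_h-T_c/r_k\right)+Q_0+o(T_h),
\end{aligned}\tag{7}
$$

*where the start-up heat obeys $0\le Q_0\le\sum_k(T_h+T_c/r_k)$ and*

$$
N=\frac{2g^2\tau}{1+4g^2}-g\,\mathrm{Im}\,\frac{1-e^{-(1-2ig)\tau}}{(1-2ig)^2}.\tag{8}
$$

Appendix C shows that each pair behaves as the two-oscillator engine studied in Refs. [6,7]. The new content is that a single soliton supports any number of these channels at once, with the nonlinearity, the remaining bound states and the radiation all under control. The fluctuation energy outside the port modes stays $o(T_h)$, so the initially quiet continuum does not act as a third bath.

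The last term of Eq. (8) is at most $1/2$ in modulus, and $Q_0$ is bounded independently of $\tau$. Given $0<\eta<\eta_C=1-T_c/T_h$, use Eq. (3) to bring every $r_k$ close to $1-\eta$. Then take $g$ and $\tau$ large, and finally $\gamma$ small. The efficiency $W/Q_h$ approaches $\eta$, and the power $W/t_f$ equals

$$
P_M(\eta)=\frac{M\gamma}{4}\,\eta\left(T_h-\frac{T_c}{1-\eta}\right)\tag{9}
$$

with arbitrarily small relative error. Every efficiency below the Carnot value is thus available at positive power, for every even $M$.

Second, we ask what any other classical medium could achieve. We allow any finite number of unit-mass coordinates in an arbitrary time-dependent potential. They are coupled to the baths through symmetric Langevin friction matrices $\Gamma_h(t),\Gamma_c(t)\ge0$, with the corresponding thermal noise.

Finally, we consider few-level media. We allow any Lindblad dynamics with arbitrary Hamiltonian driving and time-dependent jump operators $L_\nu$ that obey local detailed balance. That is, a jump $L_\nu$ draws heat $T\varepsilon_\nu$ from its bath at temperature $T$, and the reverse jump $e^{\varepsilon_\nu/2}L_\nu^\dagger$ returns it. This class includes classical rate equations and engines with quantum coherence.

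**Theorem 2.** *Let an engine operate with bounded mean energy and entropy, at long-time power $P>0$ and efficiency $\eta$. Then $\eta<\eta_C$ and $P\le P_{\mathcal N}(\eta)$, with $\mathcal N$ as follows.*

| Working medium | Limit on the coupling, both baths together | $\mathcal N$ |
|---|---|---|
| Classical Langevin system | $\mathrm{Tr}(\Gamma_h+\Gamma_c)\le M\gamma$ | $M$ |
| Two levels | $\sum_\nu\mathrm{Tr}\,L_\nu^\dagger L_\nu\le\gamma$ | $0.44$ |
| $d$ levels | $\sum_\nu L_\nu^\dagger L_\nu\le\gamma\,\mathbb 1$ | $1.14\,(2+\ln d)(3+\ln d)$ |

The first condition is met by our $M$ ports, each of which relaxes the energy of one mode at rate $\gamma$. The second says that the upward and downward rates add up to at most $\gamma$, which is the same relaxation rate. The third says that no state is left faster than at rate $\gamma$.

Equation (9) has the endoreversible form [2,9,10], and the first row follows from a matrix version of an inequality of Dechant and Sasa [4]. The other rows are, to our knowledge, new. Earlier work found the maximum power of two-level engines [8] and related the power of slow cycles to the heat capacity [18], which is at most of order $\ln^2d$ [19]. Our bounds hold at every efficiency, temperature ratio and driving speed.

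Together, the two theorems settle the comparison. The fluxon reaches the bound in the first row, so no other Langevin medium or protocol improves on it at the same total coupling. At each efficiency its limiting power exceeds that of:

- every medium of $m<M$ classical modes with damping rates at most $\gamma$, by a factor of at least $M/m$;
- every two-level engine, by a factor of at least $M/0.44>2.27M$;
- every $d$-level engine, by a factor that grows linearly with $M$.

Allowing a competitor any fixed multiple of the rate $\gamma$ only changes how large $M$ must be.

For the ratio $T_h=9T_c$ of Ref. [14], Eq. (9) peaks at $\eta=2/3$ with power $M\gamma T_c$, whereas no two-level engine exceeds $0.44\gamma T_c$. Even the smallest fluxon engine, $M=2$, gives more than $0.56\gamma T_c$ at $\eta=0.87$. Close to the Carnot limit, it still delivers more power than a two-level engine can at any efficiency.

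The internal modes are essential. A rigid fluxon has a single coordinate, on which two permanently attached resistors with constant friction act as one bath at their weighted mean temperature. It then delivers no sustained work under any drive. Additional modes cannot raise the Carnot limit, but they raise the power available at each efficiency in proportion to their number.

In conclusion, a single fluxon can deliver net work, reach the optimal relation between power and efficiency, and outperform every few-level engine of a given size and relaxation rate. The construction is asymptotic and classical. It requires ports matched to the bound states and very small intrinsic loss, whose noise we omit as in Ref. [14]. We give no numerical threshold for $\gamma$, and we do not cover the value $\gamma_0=0.01$ simulated there. The runs may last any fixed number of relaxation times, but rare escapes of the fluxon over infinite times are not treated. Theorem 2 needs none of these asymptotic assumptions and provides the benchmark for soliton engines beyond this regime.

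---

*Appendix A: Stable fluxons with prescribed frequencies.* — Put

$$
V_\infty(x)=\frac{|\sinh x|}{(\sinh^2x+\cosh^2w)^{1/2}} .
$$

This is $\cos\theta_s$ with the first arctangent of Eq. (3) replaced by $(\pi/2)\,\mathrm{sgn}\,x$. Hence

$$
|\cos\theta_s-V_\infty|\le2\arctan e^{-B|x|}\le2e^{-B|x|}.\tag{A1}
$$

The potential $V_\infty$ is positive for $x\ne0$ and tends to $1$ at infinity, so $H_\infty=-\partial_{xx}+V_\infty\ge\lambda_w$ for some $\lambda_w>0$. Since also $\langle\psi,H_\infty\psi\rangle\ge\|\psi'\|^2$,

$$
\langle\psi,H_\infty\psi\rangle\ge\sqrt{\lambda_w}\,\|\psi\|\,\|\psi'\|\ge\sqrt{\lambda_w}\,\|\psi\|_\infty^2 .
$$

By Eq. (A1), the quadratic forms of $\hat H$ and $H_\infty$ differ by at most $(4/B)\|\psi\|_\infty^2$. The fluxon is therefore stable when $B>4/\sqrt{\lambda_w}$.

Now fix $\omega\in(0,1)$ and let $u=u_0(2x/w)\cos\omega x$, where $u_0$ is a smooth bump supported in $[-1,1]$. Then $\|u\|$ is of order $\sqrt w$, and $V_\infty\le e^{-w/2}$ on the support of $u$. Together with Eq. (A1), this gives

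$$
\|(\hat H-\omega^2)u\|=O(w^{-1/2})\,\|u\|
$$

uniformly in $B\ge1$. Thus $\hat H$ has spectrum within $O(w^{-1/2})$ of $\omega^2$. For large $w$ this point lies below $1$ and is an eigenvalue. Choosing first $w$ and then $B$ handles any finite set of targets. For Eq. (9), we take $2n$ distinct targets of the form $\nu_k$ and $(1-\eta)\nu_k$.

*Appendix B: Existence of the pump.* — Fix $\Omega=\Omega_k$. We first show that different resonant pairs have different decay rates $\kappa_a+\kappa_b$. For a resonant pair, choose signs such that $\pm\omega_a\pm\omega_b=\Omega$. Then

$$
(\kappa_a\pm i\omega_a)+(\kappa_b\pm i\omega_b)=\kappa_a+\kappa_b+i\Omega .
$$

Both terms on the left have modulus one. A nonzero complex number is a sum of two unit complex numbers in at most one way, up to order. So $\kappa_a+\kappa_b$ determines $\{\omega_a,\omega_b\}$ and, the eigenvalues being simple, the pair itself.

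Next suppose that

$$
\sin\theta_s\sum_{\text{resonant}}c_{ab}\,\phi_a\phi_b=\sum_{a\in\mathcal P}d_a\phi_a .
$$

As $x\to+\infty$ the left side is $O(e^{-x})$, while the $\phi_a$ decay at distinct rates below $1$. Hence all $d_a=0$. Since $\sin\theta_s\ne0$ for large $x$ and the resonant products decay at distinct rates, all $c_{ab}=0$ as well. The conditions (5) therefore prescribe the values of finitely many linearly independent functionals on $C_c^\infty(\mathbb R)$, and they can be solved.

*Appendix C: Proof of Theorem 1.* — Write $T=T_h$. Constants may depend on the data fixed in the theorem, but not on $\gamma$, $\gamma_0$ or $T$. Set $\theta=\Theta+\psi$. By Eq. (5), $p_a=\langle\phi_a,\partial_t\psi\rangle$. The equation for $\psi$ has a globally Lipschitz nonlinearity and additive noise of finite rank, so it has a unique continuous solution $(\psi,\partial_t\psi)$ in $H^1\times L^2$ [20].

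Let $\Lambda=\hat H^{1/2}$ and $\beta=e^{i\Lambda t}(\Lambda\psi+i\partial_t\psi)$. By stability, $\|\beta\|$ is equivalent to the $H^1\times L^2$ norm. Equations (1) and (4) become, exactly,

$$
\dot\beta=\gamma A(t)\beta-ie^{i\Lambda t}R+\zeta,\qquad\beta(0)=0,\tag{C1}
$$

where

$$
\begin{aligned}
A(t)\beta&=-ie^{i\Lambda t}\Big[\big(\Pi+\tfrac{\gamma_0}{\gamma}\big)\mathrm{Im}(e^{-i\Lambda t}\beta)+\tfrac{\cos\Theta-\cos\theta_s}{\gamma}\,\Lambda^{-1}\mathrm{Re}(e^{-i\Lambda t}\beta)\Big],\\
R&=\sin(\Theta+\psi)-\sin\Theta-\psi\cos\Theta,\\
\zeta&=i\sum_{a\in\mathcal P}\sqrt{2\gamma T_a}\,e^{i\omega_at}\phi_a\,\xi_a .
\end{aligned}
$$

Here $\Pi$ projects on the complex span $X$ of the port profiles. The hypotheses give $\gamma_0/\gamma=o(\gamma)$, and the real-linear operators $A(t)$ are uniformly bounded. The propagator $\Phi(t,s)$ of $\gamma A$ and its inverse are therefore uniformly bounded on $[0,t_f]$. Let $\beta_L$ solve Eq. (C1) with $R$ omitted.

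*Step 1: Averaging.* We use the classical averaging argument [21] in Hilbert space. For $v\in X$ and $1\le t\le t_f-1$, the vector $A(t)v$ is, up to $O(\gamma)\|v\|$, a finite sum of terms $e^{i(\Lambda-\nu)t}y$ with real $\nu$ and with $y\in L^2$ independent of $t$ and $\gamma$. The friction contributes $\nu=\pm\omega_b$ and the pump contributes $\nu=\pm\omega_b\pm\Omega_k$, with $b\in\mathcal P$.

By the spectral theorem and dominated convergence, the mean of such a term over an interval of length $\Delta\to\infty$ tends to the projection of $y$ on $\ker(\Lambda-\nu)$. By unitarity, the convergence is uniform in the position of the interval. The continuum contributes nothing, even when $\nu\ge1$, because it contains no eigenvalue. Among bound states, Eq. (5) leaves only the chosen pairs.

The means of $A(t)v$ thus converge to $\bar Av$, with an error at most $\epsilon(\Delta)\|v\|+O(\gamma)\|v\|$, where $\epsilon(\Delta)\to0$. The operator $\bar A$ maps $X$ to itself and acts on the amplitudes of each pair as

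$$
(\bar Ab)_h=-\tfrac12b_h-ig\,r^{-1/2}b_c,\qquad(\bar Ab)_c=-\tfrac12b_c-ig\,r^{1/2}b_h .\tag{C2}
$$

For $v\in X$, Duhamel's formula reads

$$
\Phi(t,s)v-e^{\gamma\bar A(t-s)}v=\gamma\int_s^t\Phi(t,u)\,[A(u)-\bar A]\,e^{\gamma\bar A(u-s)}v\,du .
$$

Split the integral into blocks of length $\Delta=\gamma^{-1/2}$. On each block the two outer factors vary by $O(\gamma\Delta)$. The blocks that meet the ramps and the last incomplete block contribute $O(\gamma\Delta)\|v\|$. The whole expression is therefore at most $C[\epsilon(\Delta)+\gamma\Delta]\,\|v\|=o(1)\|v\|$, uniformly in $s$ and $t$.

Let $b(t)\in X$ solve $\dot b=\gamma\bar Ab+\zeta$ with $b(0)=0$. The Itô isometry now gives

$$
\sup_{t\le t_f}\mathbb E\|\beta_L-b\|^2=o(T).\tag{C3}
$$

*Step 2: The nonlinearity.* The process $\Phi(0,t)\beta_L(t)$ is a martingale whose quadratic variation is at most $C\gamma Tt_f=O(T)$. By the Burkholder–Davis–Gundy inequality [20], $Y=\sup_{t\le t_f}\|\beta_L\|$ satisfies $\mathbb EY^p\le C_pT^{p/2}$ for every $p\ge2$.

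Since $\|R\|\le\frac12\|\psi\|_\infty\|\psi\|\le C\|\beta\|^2$, we have

$$
\|\beta(t)-\beta_L(t)\|\le\frac{C_1}{\gamma}\sup_{s\le t}\|\beta(s)\|^2 .
$$

On the event $\mathcal G=\{Y<\gamma/(4C_1)\}$, this inequality prevents the continuous function $\|\beta\|$ from reaching $2Y$. Hence $\|\beta-\beta_L\|\le4C_1Y^2/\gamma$ on $\mathcal G$. This event contributes $O(T^2/\gamma^2)=O(\gamma T)$ to $\mathbb E\|\beta-\beta_L\|^2$.

Outside $\mathcal G$ we use the nonnegative field energy

$$
E=\int\left[\tfrac12(\partial_t\theta)^2+\tfrac12(\partial_x\theta)^2+1-\cos\theta\right]dx .
$$

Itô's formula gives

$$
\dot E=\langle j,\partial_t\theta\rangle-\gamma_0\|\partial_t\theta\|^2+\sum_{a\in\mathcal P}\left[\gamma(T_a-p_a^2)+\sqrt{2\gamma T_a}\,p_a\xi_a\right].\tag{C4}
$$

As $\|j\|\le C$, it follows that

$$
\frac{d}{dt}\mathbb E(1+E)^2\le C\,\mathbb E(1+E)^{3/2}\le C\left[\mathbb E(1+E)^2\right]^{3/4}.
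$$

Thus $\mathbb E(1+E)^2\le C(1+t)^4$. Using $\|\psi(t)\|\le\int_0^t\|\partial_t\psi\|$, we obtain $\mathbb E\|\beta\|^4\le C\gamma^{-8}$ on $[0,t_f]$.

Markov's inequality with $p=32$ bounds the probability of the complement of $\mathcal G$ by $C(T/\gamma^2)^{16}$. By Cauchy–Schwarz, this complement contributes at most $C\gamma^{-4}(T/\gamma^2)^8\le C\gamma T$ to the second moments of $\beta$ and $\beta_L$. Combining both events with Eq. (C3),

$$
\sup_{t\le t_f}\mathbb E\|\beta-b\|^2=o(T).\tag{C5}
$$

*Step 3: Heat and work.* For one pair, define

$$
I_a=\frac{\mathbb E|b_a|^2}{2\omega_a},\qquad J=-\frac{g\,\mathrm{Im}\,\mathbb E(b_h^*b_c)}{\sqrt{\omega_h\omega_c}} .
$$

With a prime denoting $d/d(\gamma t)$, Eq. (C2) and Itô's formula give

$$
I_h'=\frac{T_h}{\omega_h}-I_h-J,\qquad I_c'=\frac{T_c}{\omega_c}-I_c+J,\qquad J'=-J+2g^2(I_h-I_c).
$$

The combination $Z=I_h-I_c+iJ/g$ obeys $Z'=D-(1-2ig)Z$, with $Z(0)=0$ and $D=T_h/\omega_h-T_c/\omega_c$. Solving and integrating gives $\int_0^\tau J\,d(\gamma t)=ND$, with $N$ as in Eq. (8). Adding the first two equations gives $I_h+I_c\le T_h/\omega_h+T_c/\omega_c$.

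The moment $\mathbb Eb_a^2$ is a sum of integrals of $\gamma T_{a'}e^{2i\omega_{a'}s}$ against bounded functions with derivative $O(\gamma)$. An integration by parts shows that it is $O(\gamma T)$. Since $p_a=\mathrm{Im}(e^{-i\omega_at}\langle\phi_a,\beta\rangle)$, Eq. (C5) yields $\mathbb Ep_a^2=\omega_aI_a+o(T)$. Summing over pairs,

$$
Q_h=\sum\omega_h\,[ND+I_h(\tau)]+o(T),\qquad Q_c=\sum\omega_c\,[-ND+I_c(\tau)]+o(T).\tag{C6}
$$

This proves the second line of Eq. (7), with $Q_0=\sum\omega_hI_h(\tau)$.

Integrating Eq. (6) by parts and using Eq. (C4),

$$
W=Q_h+Q_c-\mathbb EU-\gamma_0\int_0^{t_f}\mathbb E\|\partial_t\theta\|^2dt,
$$

where $U=E(t_f)-E(0)-\langle j_s,\psi(t_f)\rangle$. The last term is $O(\gamma_0\gamma)=o(T)$. The terms of $U$ linear in $\psi$ cancel by the definition of $j_s$, so

$$
\left|U-\tfrac12\|\beta(t_f)\|^2\right|\le C\min\left(\|\beta(t_f)\|^3,\|\beta(t_f)\|^2\right).
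$$

Use the cubic bound on $\mathcal G$ and the quadratic bound on its complement. This gives $\mathbb EU=\sum[\omega_hI_h(\tau)+\omega_cI_c(\tau)]+o(T)$. Hence $W=N\sum(\omega_h-\omega_c)D+o(T)$, which is the first line of Eq. (7). ∎

*Appendix D: Proof of Theorem 2.* — Hamiltonian motion conserves the entropy $S$, so $\dot S=\dot S_h+\dot S_c$ is a sum of bath contributions. As usual, we take phase-space densities to be smooth and decaying, and density matrices to have full rank. For each medium we will find $K_h(t),K_c(t)\ge0$ with $K_h+K_c\le\mathcal N\gamma$ such that

$$
\dot Q_i-\lambda\dot S_i\le K_i\left(\sqrt{T_i}-\sqrt\lambda\right)^2\quad\text{for all }\lambda>0.\tag{D1}
$$

We first show that this implies the theorem. Fix $\mu>0$. Multiply the hot inequality by $\mu$, and add the cold one with $\lambda$ replaced by $\mu\lambda$. The entropy drops out of the long-time average. Minimizing over $\lambda$ and using $K_hK_c/(K_h+K_c)\le\mathcal N\gamma/4$ for the averaged $K_i$, we find

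$$
\mu q_h+q_c\le\frac{\mathcal N\gamma}{4}\left(\sqrt{\mu T_h}-\sqrt{T_c}\right)^2,\tag{D2}
$$

where $q_i$ are the mean heat currents and $P=q_h+q_c$.

The choice $\mu=T_c/T_h$ gives $P\le\eta_Cq_h$. Thus $q_h>0$ and $q_c=-rq_h$, with $r=1-\eta\ge T_c/T_h$. Equality is impossible, since letting $\mu\downarrow r$ would then force $q_h\le0$. The choice $\mu=r^2T_h/T_c$ now gives $q_h\le(\mathcal N\gamma/4)(T_h-T_c/r)$, which is the claimed bound.

*Langevin media.* We follow the Cauchy–Schwarz argument of Ref. [4]. For one bath, with momenta $p$ and density $\rho$, put

$$
K=\mathrm{Tr}\,\Gamma,\qquad \mathcal X=\mathbb E(p\cdot\Gamma p),\qquad\mathcal I=\mathbb E(\nabla_p\ln\rho\cdot\Gamma\nabla_p\ln\rho).
$$

The Fokker–Planck equation gives $\dot Q=KT-\mathcal X$ and $\dot S=T\mathcal I-K$. Integration by parts gives $K=-\mathbb E(p\cdot\Gamma\nabla_p\ln\rho)\le\sqrt{\mathcal X\mathcal I}$. Hence $\mathcal X+\lambda T\mathcal I\ge2K\sqrt{\lambda T}$, which is Eq. (D1).

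*Few-level media.* As in Ref. [22], we work in the instantaneous eigenbasis of the density matrix, with eigenvalues $\rho_l$. The jump $L_\nu$ takes $l$ to $m$ at rate $w=|\langle m|L_\nu|l\rangle|^2$, and its reverse takes $m$ to $l$ at rate $w'=e^\varepsilon w$, where $\varepsilon=\varepsilon_\nu$. Call such a pair of transitions an edge. Discard edges with no net flux and orient the others along their flux.

With $s=\ln(\rho_l/\rho_m)$ and $F=w\rho_l$, the net flux is $c=F(1-e^{\varepsilon-s})>0$, so $s>\varepsilon$. The Lindblad equation gives $\dot Q=T\sum c\,\varepsilon$ and $\dot S=\sum c\,s$, summed over the edges of the bath.

If $\varepsilon\le0\le s$, the contribution of the edge to the left side of Eq. (D1) is nonpositive, and we set $k=0$. Otherwise $s\varepsilon>0$, and we set

$$
k=\frac{c\,s\,\varepsilon}{s-\varepsilon}>0,\qquad\vartheta=\frac{T\varepsilon}{s}>0 .
$$

Then

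$$
Tc\varepsilon-\lambda cs=k\left(T+\lambda-\vartheta-\frac{\lambda T}{\vartheta}\right)\le k\left(\sqrt T-\sqrt\lambda\right)^2 .
$$

So Eq. (D1) holds with $K=\sum k$. It remains to bound this sum over the edges of both baths that have $s\varepsilon>0$. These edges all have $l\ne m$.

For two levels, $c=(w+w')[f(\varepsilon)-f(s)]$ with $f(u)=1/(1+e^u)$. Cauchy's mean value theorem gives

$$
\frac{k}{w+w'}=\frac{f(\varepsilon)-f(s)}{1/\varepsilon-1/s}\le\max_u\frac{u^2}{4\cosh^2(u/2)}<0.44 .
$$

The maximum is the Schottky peak $0.4392\ldots$ of the two-level heat capacity. Since $\sum(w+w')\le\sum_\nu\mathrm{Tr}\,L_\nu^\dagger L_\nu\le\gamma$, the second row follows.

For $d$ levels, put $z=\min(|s|,|\varepsilon|)$ and $\delta=s-\varepsilon$. Then $s\varepsilon=z(z+\delta)$ and $c\le F\min(1,\delta)$, so $k\le Fz(z+1)$. The bound on the escape rates gives $\sum F\le\gamma$. Moreover, $Fe^z=w'\rho_l$ if $\varepsilon>0$, and $Fe^z=w\rho_m$ if $s<0$. Hence $\sum Fe^z\le\sum(w+w')\le\gamma d$.

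Let $z_0=2+\ln d$. The function $z(z+1)e^{-z}$ decreases for $z\ge2$, so $z(z+1)\le z_0(z_0+1)(1+e^{z-z_0})$ for all $z\ge0$. Therefore

$$
K_h+K_c\le\gamma\,(1+e^{-2})\,z_0(z_0+1)<1.14\,\gamma\,(2+\ln d)(3+\ln d),
$$

which is the third row. ∎

---

[1] F. L. Curzon and B. Ahlborn, Am. J. Phys. **43**, 22 (1975).

[2] L. Chen and Z. Yan, J. Chem. Phys. **90**, 3740 (1989).

[3] N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

[4] A. Dechant and S.-i. Sasa, "Entropic bounds on currents in Langevin systems," arXiv:1803.09447, Eq. (27).

[5] H. E. D. Scovil and E. O. Schulz-DuBois, Phys. Rev. Lett. **2**, 262 (1959).

[6] R. Kosloff, J. Chem. Phys. **80**, 1625 (1984).

[7] P. P. Hofer, J.-R. Souquet, and A. A. Clerk, "Quantum heat engine based on photon-assisted Cooper pair tunneling," arXiv:1512.02165.

[8] P. A. Erdman, V. Cavina, R. Fazio, F. Taddei, and V. Giovannetti, New J. Phys. **21**, 103049 (2019).

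[9] A. Dechant, N. Kiesel, and E. Lutz, Europhys. Lett. **119**, 50003 (2017).

[10] Y. H. Chen, J.-F. Chen, Z. Fei, and H. T. Quan, "A microscopic theory of Curzon-Ahlborn heat engine," arXiv:2108.04128.

[11] J. A. González, A. Bellorín, and L. E. Guerrero, Phys. Rev. E **65**, 065601 (2002).

[12] J. A. González *et al.*, "Arbitrarily large numbers of kink internal modes in inhomogeneous sine-Gordon equations," arXiv:1607.03484.

[13] J. Li, T. Fogarty, S. Campbell, X. Chen, and T. Busch, "An efficient non-linear Feshbach engine," arXiv:1709.00571.

[14] M. Ahumada and J. F. Marín, "Spectral thermodynamics of a soliton heat engine," arXiv:2604.09831.

[15] P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).

[16] D. Guéry-Odelin *et al.*, Rev. Mod. Phys. **91**, 045001 (2019).

[17] K. Sekimoto, *Stochastic Energetics* (Springer, 2010).

[18] P. Abiuso and M. Perarnau-Llobet, Phys. Rev. Lett. **124**, 110606 (2020).

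[19] D. Reeb and M. M. Wolf, IEEE Trans. Inf. Theory **61**, 1458 (2015).

[20] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed. (Cambridge University Press, 2014).

[21] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[22] K. Funo, N. Shiraishi, and K. Saito, New J. Phys. **21**, 013006 (2019).
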